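\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pu}{\mathbf{P}_{\mathbf{u}}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{The Mersenne Encoder:\\ Robust A/D Conversion at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The golden ratio encoder of Daubechies, G\"unt\"urk, Wang and Y{\i}lmaz converts $x\in[0,1]$ into $N$ bits with error $O(\phi^{-N})$, $\phi=(1+\sqrt5)/2$, even when its quantizer threshold and multiplier gain fluctuate. For every $\varepsilon>0$ we construct an encoder in the same computational model whose error is at most $(1+\varepsilon)2^{-N-1}$ for all $N$. This is within a factor $1+\varepsilon$ of the best error possible with perfect components. The encoder has bounded states, and it can be built for any prescribed threshold tolerance and any relative gain tolerance below $100\%$. Small additive noise of size $\mu$ increases the error by $O(\mu)$. We show that $\varepsilon=0$ is impossible and that the circuit size $O(\log(1/\varepsilon))$ is of optimal order. We also show that integer linear recursions, on which the golden ratio encoder is based, can approach base $2$ but never reach it.
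\end{abstract}

\section{Introduction}

A Nyquist-rate analog-to-digital (A/D) converter replaces a sample $x\in[0,1]$ by a stream of bits $b_0,b_1,\dots$. The first $N$ bits can name only $2^N$ points, so the worst-case error of any converter is at least $2^{-N-1}$. Pulse code modulation (PCM), which outputs the binary digits of $x$, attains this bound when each word is decoded to the midpoint of its dyadic interval. However, PCM needs exact comparisons. If a threshold is slightly misplaced, a wrong digit is produced, and no later digit can compensate for it.

The usual remedy is to give up part of the rate. Beta-encoders \cite{DDGV} expand $x$ in a base $\beta<2$ and use the redundancy of such expansions to absorb threshold errors; see \cite{JW} for a variant. They rely on an exact multiplication by $\beta$, or else on estimating a constant or slowly varying $\beta$ from the output \cite{DY,Ward}. Redundant signed-digit converters \cite{GJV} also tolerate threshold errors, but they produce more than one bit per binary place. Removing this redundancy involves carries that may run through the whole word.

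Daubechies, G\"unt\"urk, Wang and Y{\i}lmaz \cite{GRE} formalized the problem. In their model a fixed circuit emits one bit per clock cycle, and the parameters of its components may change from cycle to cycle. Their \emph{golden ratio encoder} (GRE) runs the recursion
\[
u_{n+2}=u_{n+1}+u_n-b_n,
\]
where $b_n$ is obtained by comparing $u_n+\alpha u_{n+1}$ with a threshold. They proved that the states remain bounded and the error is $O(\phi^{-N})$ when $\alpha$ and the threshold fluctuate within suitable ranges. Ward \cite{Ward} later treated leakage in the delay elements, which again calls for an estimate of the base. It is also announced in \cite{GRE}, without the quantization rules, that ``polynacci'' recursions give bases $\beta_k<2$ that tend to $2$. Each of these encoders wastes a fixed fraction of its bits. To our knowledge, no robust encoder in this model was known to have error $O(2^{-N})$, that is, to be near-optimal in the sense of \cite{GRE}.

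In this paper we construct such an encoder. We call it the \emph{Mersenne encoder}, because it expands $x$ in the mixed radix $2^L-1,\,2^{L+1}-1,\dots$. With all thresholds and gains fluctuating, and with small additive noise of size $\mu\ge0$ throughout the circuit, a fixed decoder recovers $x$ from the first $N$ bits with error at most
\begin{equation}\label{intro}
(1+\varepsilon)\,2^{-N-1}+C\mu,\qquad N=1,2,\dots.
\end{equation}
Here $\varepsilon>0$ can be prescribed. The total cost of robustness, over the entire bit stream, is thus an arbitrarily small fraction of one bit. The circuit is larger than that of the GRE: it has several quantizers, and it uses bits to switch analog signals. We prove that some departure from the design of the GRE is unavoidable.

The construction borrows several known devices: redundant digits \cite{Av,GJV}, the on-the-fly conversion of Ercegovac and Lang \cite{EL}, the storage of a binary word as a point of a base-$4$ Cantor set, as in Siegelmann and Sontag \cite{SS}, and the classical sharpening of an imprecise gain by negative feedback. What we add is a code with finite total redundancy, and a way to compute it in real time with a fixed number of bounded registers and no exact division.

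The paper is organized as follows. Section \ref{model} recalls the computational model and derives the operations that we need. Section \ref{ME} describes the Mersenne encoder and proves \eqref{intro}; the main results are Theorems \ref{main} and \ref{noise}. Section \ref{limits} shows that $\varepsilon$ cannot be removed, and that integer linear recursions cannot reach base $2$.

\section{Encoders, Circuits and Robustness}\label{model}

\subsection{Algorithmic encoders with imperfect components}

We use the model of \cite[Section II]{GRE} with $X=[0,1]$. An \emph{algorithmic encoder} has a state $\uv_n\in\R^d$ and computes
\[
b_n=Q(x,\uv_n)\in\{0,1\},\qquad \uv_{n+1}=F(x,\uv_n),\qquad n=0,1,\dots.
\]
Each coordinate of $\uv_0$ is either a constant or $x$. The pair $(Q,F)$ is computed by a finite directed acyclic graph (DAG) of components. Pair adders and subtractors, replicators and pair multipliers have no parameters. Constant adders, constant multipliers and quantizers have one parameter each. A quantizer with threshold $\tau$ outputs $1$ if its input is at least $\tau$, and $0$ otherwise.

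A \emph{switch} is a pair multiplier one of whose inputs is the output of a quantizer. Our encoder contains no constant adders, and all its pair multipliers are switches.

Fix tolerances $\delta>0$ and $0\le\rho<1$. A \emph{run} consists of an input $x$ and a choice, separately for every component and every cycle, of
\begin{itemize}
\item each threshold within distance $\delta$ of its nominal value;
\item each gain within distance $\rho|g|$ of its nominal value $g$.
\end{itemize}
These choices are arbitrary and may depend on $x$. The encoder is \emph{stable} if its states are bounded uniformly over all runs. Its worst-case accuracy is
\[
\D_N:=\inf_{D_N:\{0,1\}^N\to X}\ \sup_{\text{runs}}\ |x-D_N(b_0,\dots,b_{N-1})|.
\]
Let $\mathcal A_N$ be the same quantity with all parameters at their nominal values, so that
\begin{equation}\label{trivial}
\D_N\ge \mathcal A_N\ge 2^{-N-1}.
\end{equation}
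In the terminology of \cite{GRE}, the encoder is \emph{strongly robust in approximation} if $\D_N=O(\mathcal A_N)$ for some positive tolerances, and \emph{near-optimal} if $\mathcal A_N=O(2^{-N})$.

\subsection{Tests, approximate gains and steps}

It is convenient to describe a DAG by a program. Put $\kappa=1/16$, and let $t$ stand for an affine combination, with integer coefficients, of the available signals. For rational $c$, a \emph{test} $t\succ c$ is an operation that passes or fails, subject only to the rule
\begin{equation}\label{test}
\text{pass}\ \Rightarrow\ t\ge c-\kappa,\qquad\qquad \text{fail}\ \Rightarrow\ t\le c+\kappa.
\end{equation}
For rational $g>0$, we write $[g]t$ for a product $\tilde g t$ with an unknown $\tilde g\in[0.99g,\,1.01g]$.

\begin{defn}
A \emph{step} acts on finitely many real registers and control bits. It performs a fixed finite list of tests. Depending on their outcomes and on the control bits, it sets the new control bits, and it selects the new value of each register from a fixed finite list of expressions $t$ or $[g]t$. All assignments in a step are simultaneous.
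\end{defn}

\begin{lm}\label{compile}
For all $\delta>0$ and $0\le\rho<1$, every step is computed by a DAG of adders, subtractors, replicators, switches, quantizers, and constant multipliers with nominal gains in $(0,1]$. Its tests satisfy \eqref{test} even with $\kappa/4$ in place of $\kappa$. For positive integers $a,b$, the map $t\mapsto[a/b]t$ takes $O_\rho(\log(2ab))$ components.
\end{lm}

\begin{IEEEproof}
Subtracting a signal from itself gives $0$, and a quantizer with nominal threshold $-\delta-1$ turns this into the constant $1$. Multiplication by an integer $k\ne0$ takes $O(\log(2|k|))$ additions, subtractions and replications. Hence every $t$ is available. To test $t\succ a/b$, with $b\ge1$, feed $k(bt-a)$ to a quantizer with nominal threshold $0$, where $k\ge4\delta/\kappa$ is an integer.

To compute $[a/b]t$, put $h_0=0$ and
\[
h_{i+1}=h_i+\gamma_i\,(at-bh_i),
\]
where $\gamma_i$ is the actual gain of a multiplier with nominal gain $1/b$. Then $at-bh_{i+1}=(1-b\gamma_i)(at-bh_i)$ and $|1-b\gamma_i|\le\rho$. So $h_i$ has the required form once $\rho^i\le1/100$.

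For bits $c_1,c_2$, the tests $c_1\succ1/2$, $\,1-c_1\succ1/2$ and $c_1+c_2\succ3/2$ compute the identity, negation and conjunction without error. Thus every Boolean function of the control bits and the test outcomes is available as the output of a quantizer. To select a value from a list, compute all its entries, switch each by the bit that says whether it is selected, and add the results.
\end{IEEEproof}

\section{The Mersenne Encoder}\label{ME}

\subsection{The scheme}\label{scheme}

Fix an integer $L\ge2$, and write $\sigma_n=2b_n-1$. We divide the output into consecutive blocks of lengths $L,L+1,\dots$, and index each block by its length. Block $m$ starts at position $N_m=\sum_{i=L}^{m-1}i$ and represents the odd integer
\begin{equation}\label{am}
a_m=\sum_{l=1}^m\sigma_{N_m+l-1}\,2^{m-l}.
\end{equation}
The task of the encoder is to choose the bits so that the sequence
\begin{equation}\label{rec}
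v_L=2x-1,\qquad v_{m+1}=(2^m-1)v_m-a_m
\end{equation}
satisfies $|v_m|\le1+2^{-m}$. This leaves a margin of only about $2^{-m}$ in the choice of $a_m$. Moreover, that choice may affect the first bit of the block. The encoder therefore prepares each block while it emits the previous one.

There are ten registers. The register $v$ holds $v_m$, and $\theta$ holds a number comparable to $4^{-m}$. The latter is the only record of $m$: the register $p$ counts to $m$ by quadrupling a copy of $\theta$ until it exceeds $3/4$. The register $z$ holds the remainder in a redundant binary expansion of $v$. Three candidates for the block are assembled in $s_{-1},s_0,s_1$, and $w$ amplifies the quantity that decides among them. Finally, $y$ holds the bits that are waiting to be emitted, and $r$ holds their scale.

The control bits record a sign $\eta$ and the current line of the following program. A \emph{program step} executes the current line once. Whatever is not assigned, including the line number, stays unchanged.

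\begin{enumerate}
\item[\bf 0.] Set $v\leftarrow2x-1$ and $\theta\leftarrow[\tfrac32\, 4^{-L}]1$. Go to line 1.

\item[\bf 1.] Set $z\leftarrow v$, $\,p\leftarrow\theta$ and $s_{-1},s_0,s_1\leftarrow0$. Go to line 2.

\item[\bf 2.] \emph{If $p\succ3/4$ fails:} Let $e+1$ be the number of passes among the tests $2z\succ-2$, $\,2z\succ0$, $\,2z\succ2$. Set
\[
z\leftarrow2z-(2e-1),\qquad p\leftarrow4p,\qquad s_j\leftarrow4s_{j'}+(2f-1)\theta\quad(j=-1,0,1),
\]
where $j'$ and $f\in\{0,1\}$ are defined by $e+j=2j'+f$. Since $-2\le e+j\le3$, we have $j'\in\{-1,0,1\}$.

\emph{If it passes:} Let $\eta=1$ if $z-v\succ0$ passes, and $\eta=-1$ otherwise. Set $w\leftarrow\eta(z-v)-1$ and $p\leftarrow\theta$. Go to line 3.

\item[\bf 3.] \emph{If $p\succ3/4$ fails:} Set $p\leftarrow4p$. If $w\succ1/2$ and $-w\succ1/2$ both fail, also set $w\leftarrow4w$.

\emph{If it passes:} Let $j=\eta$ if $w\succ0$ passes, and $j=0$ otherwise. Set $s_0\leftarrow s_j$ and $v\leftarrow z-v-2j$. Set $\theta\leftarrow[1/5]\theta$ if $p\succ3/2$ passes, and $\theta\leftarrow[3/10]\theta$ otherwise. Go to line 4.

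\item[\bf 4.] Do nothing.
\end{enumerate}

Initially all registers and control bits are zero, which means that the program is at line 0. Clock cycle $n$ consists of $S=2L+4$ program steps, followed by three more steps.

\begin{itemize}
\item \emph{Load.} If $y\succ1/12$ and $-y\succ1/12$ both fail, set $y\leftarrow s_0$ and $r\leftarrow p$, and send the program to line 1.
\item \emph{Emit.} Output $b_n=1$ if $y\succ0$ passes, and $b_n=0$ otherwise. Set $y\leftarrow4y-\sigma_nr$.
\item \emph{Guard.} Reset to zero every register $t$ for which $t\succ4$ or $-t\succ4$ passes.
\end{itemize}

The guard will matter only in the presence of noise. By Lemma \ref{compile}, concatenating these steps gives a single DAG. We compute the signal $[\frac32\,4^{-L}]1$ once per cycle, with $O_\rho(L)$ components, and supply it to all program steps. Nothing else in an individual step depends on $L$. The DAG therefore has $O_{\delta,\rho}(L)$ components, and the dimension of its state is an absolute constant.

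\subsection{Decoding and accuracy}

Let $\Pi_m=\prod_{i=L}^m(2^i-1)$, with $\Pi_{L-1}=1$. For $n=N_m+l-1$ with $1\le l\le m$, put $\omega_n=2^{m-l}/\Pi_m$. The decoder is
\begin{equation}\label{decoder}
D_N(b_0,\dots,b_{N-1})=\frac12+\frac12\sum_{n=0}^{N-1}\sigma_n\omega_n,
\end{equation}
clipped to $[0,1]$. Clipping can only reduce the error.

\begin{prop}\label{acc}
Let $\Gamma=\prod_{i\ge L}(1-2^{-i})^{-1}$. Then $\Gamma\le1+2^{2-L}$ and
\begin{equation}\label{tail}
\sum_{n\ge N}\omega_n\le\Gamma\,2^{-N}.
\end{equation}
If the sequence $(v_m)$ defined by \eqref{am} and \eqref{rec} is bounded, then $|x-D_N|\le\Gamma\,2^{-N-1}$ for all $N$.
\end{prop}

\begin{IEEEproof}
We have $\Gamma^{-1}\ge1-\sum_{i\ge L}2^{-i}=1-2^{1-L}$, which gives the first claim because $L\ge2$. Since $\Pi_m\ge2^{N_m+m}/\Gamma$, we have $\omega_n\le\Gamma2^{-n-1}$, and \eqref{tail} follows. Iterating \eqref{rec} gives
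\[
2x-1=\sum_{i=L}^m\frac{a_i}{\Pi_i}+\frac{v_{m+1}}{\Pi_m}
=\sum_{n<N_{m+1}}\sigma_n\omega_n+\frac{v_{m+1}}{\Pi_m}.
\]
If $(v_m)$ is bounded, then $2x-1=\sum_{n\ge0}\sigma_n\omega_n$, and we apply \eqref{tail}.
\end{IEEEproof}

\subsection{Stability and robustness for imperfect thresholds and gains}

The next two lemmas hold for all test outcomes allowed by \eqref{test} and for all values of the approximate gains.

\begin{lm}\label{block}
Suppose that the program enters line 1 with
\begin{equation}\label{inv}
|v|\le1+2^{-m},\qquad P:=4^m\theta\in[1,2],
\end{equation}
where $m\ge2$. Then it reaches line 4 after $2m+3$ program steps, and every value assigned to a register on the way lies in $[-9/4,9/4]$. At that point there are signs $\chi_1,\dots,\chi_m\in\{-1,1\}$ such that
\[
p=P,\qquad s_0=P\sum_{l=1}^m\chi_l4^{-l},
\]
and the new values $v',\theta'$ of $v,\theta$ satisfy
\begin{equation}\label{new}
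v'=(2^m-1)v-\sum_{l=1}^m\chi_l2^{m-l},\qquad |v'|\le1+\kappa4^{-m},\qquad 4^{m+1}\theta'\in[1.1,\,1.9].
\end{equation}
\end{lm}

\begin{IEEEproof}
We have $4^i\theta\le1/2$ for $i<m$, and $4^m\theta\ge1$. So in each of lines 2 and 3, the test $p\succ3/4$ fails exactly $m$ times and then passes with $p=P$. This gives the number of steps.

\emph{Line 2.} For an integer $K$, let $f_1,\dots,f_i$ be the $i$ binary digits of $K\bmod2^i$, most significant first, and put $c_i(K)=\sum_{l=1}^i(2f_l-1)4^{i-l}$. Then $c_0=0$, $|c_i|\le4^i/3$, and
\[
c_{i+1}(2K+f)=4c_i(K)+2f-1,\qquad f\in\{0,1\}.
\]
Let $K_0=0$ and $K_{i+1}=2K_i+e$, where $e$ is the value used in iteration $i+1$. After $i$ iterations,
\begin{equation}\label{loop}
z=2^iv-(2K_i+1-2^i),\qquad s_j=\theta\,c_i(K_i+j)\quad(j=-1,0,1).
\end{equation}
Both formulas follow by induction, the second because $K_{i+1}+j=2(K_i+j')+f$. In particular $|s_j|\le2/3$.

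Initially $|z|\le5/4$. Whenever this bound holds, \eqref{test} places $2z$ in
\[
[-\tfrac52,\,-2+\kappa],\qquad[-2-\kappa,\,\kappa],\qquad[-\kappa,\,2+\kappa],\qquad[2-\kappa,\,\tfrac52]
\]
for $e=-1,0,1,2$, respectively. The new value of $z$ then has modulus at most $1+\kappa$. So $|z|\le5/4$ throughout.

On leaving line 2, put $t=z-v$. Then $|t|\le5/2$ and $\eta t\ge-\kappa$. The value given to $w$ is therefore $w_0=\eta t-1\in[-1-\kappa,\,3/2]$.

\emph{Line 3.} The sign of $w$ never changes and $|w|$ never decreases. The register is quadrupled only when $|w|\le1/2+\kappa$, so $|w|\le9/4$ throughout. It is always quadrupled when $|w|\le\kappa$. Hence, if the final value satisfies $|w|\le\kappa$, all $m$ quadruplings took place, and $|w_0|\le\kappa4^{-m}$.

If the test $w\succ0$ passes, it follows that $w_0\ge-\kappa4^{-m}$, and
\[
\eta v'=\eta t-2=w_0-1\in[-1-\kappa4^{-m},\,1/2].
\]
If it fails, then $w_0\le\kappa4^{-m}$, and
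\[
\eta v'=\eta t=w_0+1\in[-\kappa,\,1+\kappa4^{-m}].
\]
In both cases $|v'|\le1+\kappa4^{-m}$.

Let $J=K_m+j$, where $j$ is the index selected in line 3, and let $a=2J+1-2^m$. By \eqref{loop}, $v'=(2^m-1)v-a$. Thus
\[
|a|\le(2^m-1)(1+2^{-m})+1+\kappa4^{-m}=2^m+1-2^{-m}+\kappa4^{-m}<2^m+1.
\]
Since $a$ is odd, $|a|\le2^m-1$, that is, $0\le J\le2^m-1$. Let $f_1,\dots,f_m$ be the binary digits of $J$, and let $\chi_l=2f_l-1$. Then $a=\sum_l\chi_l2^{m-l}$ and $s_0=\theta c_m(J)=P\sum_l\chi_l4^{-l}$.

\emph{The update of $\theta$.} If $p\succ3/2$ passes, then $P\in[23/16,\,2]$ and $4^{m+1}\theta'\in[0.792P,\,0.808P]$. If it fails, then $P\in[1,\,25/16]$ and $4^{m+1}\theta'\in[1.188P,\,1.212P]$. Both ranges lie in $[1.1,\,1.9]$.
\end{IEEEproof}

\begin{lm}\label{read}
Suppose that $r\in[1,2]$ and $y=r\sum_{l=1}^k\chi_l4^{-l}$ with $\chi_l\in\{-1,1\}$. The load step loads if and only if $k=0$. If $k\ge1$, the emit step outputs $\sigma_n=\chi_1$ and leaves $y=r\sum_{l=1}^{k-1}\chi_{l+1}4^{-l}$.
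\end{lm}

\begin{IEEEproof}
If $k=0$, then $y=0$, and both tests of the load step fail because $\kappa<1/12$. If $k\ge1$, then $\chi_1y\ge r(1/4-1/12)\ge1/6>1/12+\kappa$, which determines the outcome of each test. The formula for the new $y$ is immediate.
\end{IEEEproof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\delta>0$, $0\le\rho<1$ and $0<\varepsilon\le1$, and put $L=2+\lceil\log_2(1/\varepsilon)\rceil$. The Mersenne encoder has $O_{\delta,\rho}(\log(2/\varepsilon))$ components. In every run with tolerances $(\delta,\rho)$, all its state variables remain in $[-9/4,9/4]$, and the decoder \eqref{decoder} satisfies
\[
|x-D_N(b_0,\dots,b_{N-1})|\le(1+\varepsilon)\,2^{-N-1}\qquad\text{for all }N\ge1.
\]
\end{thm}

\begin{IEEEproof}
The components were counted in Section \ref{scheme}. We claim that, for each $m\ge L$, a load occurs in cycle $N_m$, and that the program is then at line 4, having performed the computation of Lemma \ref{block} with $v=v_m$.

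For $m=L$, line 0 establishes \eqref{inv}. The remaining $2L+3$ program steps of cycle $0$ complete the computation, and a load occurs because $y=0$.

Assume the claim for $m$. By Lemma \ref{read}, the signs $\chi_1,\dots,\chi_m$ are emitted in cycles $N_m,\dots,N_m+m-1$, and the next load occurs in cycle $N_{m+1}$. Hence $v'=v_{m+1}$ in \eqref{new}, and the load in cycle $N_m$ restarts the program with \eqref{inv} valid for $m+1$. Between the two loads there are $mS\ge8m\ge2(m+1)+3$ program steps, so the next computation finishes in time. This proves the claim.

Throughout this induction the registers are bounded by $9/4$, so the guard never acts. In particular $(v_m)$ is bounded, and Proposition \ref{acc} applies with $\Gamma\le1+2^{2-L}\le1+\varepsilon$.
\end{IEEEproof}

Combining this with \eqref{trivial}, we obtain the following.

\begin{cor}
The Mersenne encoder is stable, near-optimal, and strongly robust in approximation with respect to all of its parameters.
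\end{cor}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The smallest version, $L=2$, already has error at most $2^{-N}$. For a given accuracy, the GRE needs asymptotically $1/\log_2\phi\approx1.44$ times as many bits.
\item Imprecise gains enter the registers only through $\theta$, whose exact value is irrelevant. A block is written in units of $\theta$ and read against $r=4^m\theta$, which is obtained from the same $\theta$ by additions.
\item As for the GRE, adders, replicators and delays are exact in Theorem \ref{main}, and here so are the switches. In particular, we double a signal by adding it to itself, which the model of \cite{GRE} permits. We make no claim about the cost of this in hardware. Errors in these operations are treated next, as additive noise.
\end{enumerate}

\subsection{Effect of additive noise}

Suppose now that every edge of the DAG and every delay adds an arbitrary error of modulus at most $\mu$. The bit $b_n$ is read directly at its quantizer. An error of order $\mu$ is then unavoidable, since noise at the input cannot be distinguished from a change in $x$. Under such noise in its recursion, the GRE has error $O(\phi^{-N}+\mu)$ \cite[Section III]{GRE}.

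Our encoder stores the small number $\theta$, which the noise will eventually destroy. However, $\theta$ is of order $4^{-m}$ only after about $m^2/2$ bits have been emitted, so this happens too late to matter.

\begin{thm}\label{noise}
In the setting of Theorem \ref{main}, there are $\mu_0>0$ and $C$, depending only on $\delta,\rho,\varepsilon$, with the following property. In every run with additive noise of size $\mu\le\mu_0$, all state variables remain in $[-5,5]$, and
\[
|x-D_N(b_0,\dots,b_{N-1})|\le(1+\varepsilon)\,2^{-N-1}+C\mu\qquad\text{for all }N\ge1.
\]
\end{thm}

\begin{IEEEproof}
Let $\mu>0$. All constants below depend only on $\delta,\rho,\varepsilon$.

Suppose that the state variables lie in $[-5,5]$ at the start of a cycle. Then all signals in that cycle are bounded by a constant. With the quantizer outputs held fixed, the noise changes each signal by $O(\mu)$. Recall that the tests of Lemma \ref{compile} have tolerance $\kappa/4$. For small $\mu_0$, therefore, all Boolean operations are correct, and the circuit follows the program in this sense: its tests obey \eqref{test} with $\kappa/2$, and each step adds an error $O(\mu)$ to each register. The guard returns the state variables to $[-5,5]$. By induction, this description is valid in every cycle.

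Suppose next that the computation of block $m$ starts with \eqref{inv} valid, and that all earlier blocks are emitted on schedule. Define a \emph{noise-free copy} of this block as follows. It starts from the same $v$ and $\theta$ and uses the same test outcomes and gains as the circuit, but it has no additive errors. It follows the registers used by the program until the block is loaded, and it follows $y$ and $r$ from then until the next load.

On the schedule of Theorem \ref{main}, this takes at most $2m+1$ cycles. At most $3m+4$ of the steps assign new values to these registers, and each such step multiplies the largest discrepancy between circuit and copy by at most $5$. Every step also adds $O(\mu)$. As long as the schedule is followed, the discrepancy is thus at most
\[
O(\mu\,m\,5^{3m+4})\le\mu\Lambda^m
\]
for a constant $\Lambda\ge1$.

Let $M$ be the least $m\ge L$ with $\mu\Lambda^m>4^{-m-4}$, and suppose that $m<M$. Each tested expression then differs between circuit and copy by at most $2\cdot4^{-m-4}<\kappa/2$. So each outcome obeys \eqref{test} for the copy. By induction on the steps, the copy is an execution to which Lemmas \ref{block} and \ref{read} apply, the guard does not act on its registers, and the schedule is followed. Moreover,
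\[
\kappa4^{-m}+4^{-m-4}\le2^{-m-1}\qquad\text{and}\qquad 4^{m+1}\cdot4^{-m-4}<0.1.
\]
By \eqref{new}, the circuit therefore starts block $m+1$ with \eqref{inv} valid.

For small $\mu_0$, line 0 establishes \eqref{inv} for $m=L$, and the first load occurs in cycle $0$. Hence the preceding argument applies to all blocks with $L\le m<M$. If $\tilde v_m$ denotes the actual content of $v$ at the start of block $m$, then $|\tilde v_M|\le5/4$ and
\[
\tilde v_L=2x-1+O(\mu),\qquad |\tilde v_{m+1}-(2^m-1)\tilde v_m+a_m|\le\mu\Lambda^m\quad(L\le m<M).
\]
We iterate as in Proposition \ref{acc}, and use \eqref{tail} for the bits from position $N_M$ on, whatever their values. This gives
\[
\Big|2x-1-\sum_{n\ge0}\sigma_n\omega_n\Big|\le O(\mu)+\mu\sum_{m\ge L}\frac{\Lambda^m}{\Pi_m}+\frac{5}{4\Pi_{M-1}}+\Gamma2^{-N_M}.
\]
Now $\Pi_{m-1}\ge2^{N_m}/\Gamma$, and $N_m$ grows quadratically. So the series converges, and the last two terms are $O((4\Lambda)^{-M})$. By the definition of $M$, $(4\Lambda)^{-M}<4^4\mu$. The right side is therefore $O(\mu)$, and \eqref{tail} completes the proof.
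\end{IEEEproof}

\section{Limits of Robust Encoding}\label{limits}

\subsection{The constant and the size of the circuit}

Theorem \ref{main} fails for $\varepsilon=0$, even asymptotically in $N$, and even if only the thresholds are imperfect.

\begin{thm}\label{lower}
For every algorithmic encoder with threshold tolerance $\delta>0$, there is $c>0$ such that
\[
\D_N\ge(1+c)\,2^{-N-1}\qquad\text{for all }N\ge1.
\]
If the DAG has $\ell$ components, its pair multipliers are switches, and its nominal gains have modulus at most $2$, then one can take $c=\min\{1,\delta2^{-\ell}\}$.
\end{thm}

\begin{IEEEproof}
Consider cycle $0$, with all parameters other than the thresholds at their nominal values. If the quantizer outputs are frozen in any pattern, every signal becomes a polynomial in $x$. Let $B>0$ be a common Lipschitz constant on $[0,1]$ for these finitely many polynomials. Under the additional hypotheses, each component at most doubles the largest Lipschitz constant, so we may take $B=2^\ell$. Put $c=\min\{1,\delta/B\}$.

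If the nominal encoder has the same first bit for all $x$, it uses at most $2^{N-1}$ words, and $\D_N\ge2^{-N}$. Otherwise, some $x_*\in[0,1]$ lies in the closure of both level sets of the nominal first bit.

Fix $x'\in[0,1]$. For any input $x$ with $|x-x'|<\delta/B$, we can reproduce the nominal quantizer pattern of $x'$ by shifting each threshold by the change in the input of its quantizer. These shifts are smaller than $\delta$. The resulting $b_0$ is continuous in $x$ and takes values in $\{0,1\}$, so it equals the nominal first bit of $x'$. Taking $x'$ close to $x_*$, we see that every input with $|x-x_*|<\delta/B$ has a run with $b_0=0$ and a run with $b_0=1$.

Suppose that a decoder has worst-case error $\Delta$. The $2^N$ intervals of radius $\Delta$ about its values cover $[0,1]$, and they cover a subinterval of length at least $c$ twice. Hence $2^{N+1}\Delta\ge1+c$.
\end{IEEEproof}

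The Mersenne encoder satisfies the additional hypotheses. Any encoder that satisfies them and achieves the bound of Theorem \ref{main} with $\varepsilon<1$ needs at least $\log_2(\delta/\varepsilon)$ components. So, within this class, the size in Theorem \ref{main} has the optimal order as $\varepsilon\to0$.

\subsection{Integer linear recursions}

The principle behind the GRE is to update the state by a fixed recursion with integer coefficients, and to use multipliers only in front of the quantizer. We now determine how far this principle can go.

\begin{defn}
An encoder is \emph{integer linear} if
\[
\uv_0\in x\gv+\Z^d,\qquad \uv_{n+1}=A\uv_n+\mathbf k(\mathbf c_n),
\]
where $\gv\in\Z^d$, $A$ is an integer matrix, and the function $\mathbf k$ takes values in $\Z^d$. Here $\mathbf c_n$ lists the outputs of all quantizers of an arbitrary DAG with input $\uv_n$, and $b_n$ is one of these outputs.
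\end{defn}

A held input $x$ and any finite digital memory can be included in the state. So this class contains the redundant signed-digit converters followed by arbitrary finite-state logic. It also contains the polynacci encoders
\begin{equation}\label{poly}
u_{n+k}=u_{n+k-1}+\dots+u_n-b_n,\qquad u_0=x,\quad u_1=\dots=u_{k-1}=0,
\end{equation}
of which $k=2$ is the GRE. The polynomial $s^k-s^{k-1}-\dots-1$ has a simple root $\beta_k\in(1,2)$, and its other roots lie in the open unit disc \cite{Miles}. The identity $2-\beta_k=\beta_k^{-k}$, with $\beta_k\ge\phi$, shows that $\beta_k\to2$. We first supply robust quantization rules for the rates announced in \cite[Section IV]{GRE}, by reduction to the beta-encoder of \cite{DDGV}.

\begin{prop}\label{polyprop}
Let $k\ge2$, $\beta=\beta_k$ and $\alpha_j=\sum_{i=0}^j\beta^{-i}$. In \eqref{poly}, obtain $b_n$ by comparing $\sum_{j<k}\alpha_ju_{n+j}$ with a nominal threshold in $(1,\frac1{\beta-1})$. For sufficiently small tolerances $\delta,\rho>0$, this encoder is stable and $\D_N=O(\beta^{-N})$.
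\end{prop}

\begin{IEEEproof}
Put $z_n=\sum_{j<k}\alpha_ju_{n+j}$, with the nominal gains. The identities $\alpha_0=1$, $\alpha_{k-1}=\beta$ and $\beta\alpha_j=\beta+\alpha_{j-1}$ give $z_0=x$ and $z_{n+1}=\beta(z_n-b_n)$. Thus $z_n$ is the coordinate of the state along the expanding eigenvector. The contracting component is bounded independently of the bits. So the state is bounded by a constant $C_k$ whenever $z_n\in I:=[0,\frac\beta{\beta-1}]$.

For such states and small tolerances, $b_n=1$ implies $z_n\ge1$, and $b_n=0$ implies $z_n\le\frac1{\beta-1}$. In both cases $z_{n+1}\in I$. Hence the encoder is stable, and $x-\sum_{n<N}b_n\beta^{-n}=\beta^{-N}z_N=O(\beta^{-N})$.
\end{IEEEproof}

No single encoder of this class reaches the limit, however many quantizers it has. The proof uses the Skolem--Mahler--Lech theorem in the following form \cite[Section 2.1]{EPSW}. Suppose that the characteristic roots of an integer linear recurrence sequence are nonzero, and that no quotient of two distinct roots is a root of unity. Then the sequence either vanishes identically or has finitely many zeros.

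\begin{thm}\label{linear}
For every stable integer linear encoder with threshold tolerance $\delta>0$, there are $\beta<2$ and $c>0$ such that $\D_N\ge c\beta^{-N}$ for all $N$.
\end{thm}

\begin{IEEEproof}
Suppose not. Then, along a sequence of values of $N$, there are decoders $D_N$ with worst-case error $\Delta_N=2^{-N+o(N)}$. We construct a limiting distribution of the state, and show that it must both charge and not charge a connected subset of its support.

Fix all parameters other than the thresholds. Choose $x$ uniformly in $[0,1]$, and choose all thresholds independently and uniformly in their ranges. Write $W_N=(b_0,\dots,b_{N-1})$, and let $H$ denote entropy in bits. Each word has probability at most $2\Delta_N$. The expected number of words decoded to within $\Delta_N$ of $x$ is at most $2^{N+1}\Delta_N$. With Jensen's inequality, these two facts give
\begin{equation}\label{entropy}
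H(W_N)\ge N-o(N),\qquad H(W_N\mid x)=o(N).
\end{equation}
By stability, we may pass to a subsequence along which $\frac1N\sum_{n<N}\operatorname{law}(\uv_n)$ converges weakly to a probability measure $\nu$ with compact support $\Sigma$.

\emph{Every closed connected subset of $\Sigma$ is $\nu$-null.} For $\uv\in\R^d$, let $\Pu$ be the law of the output when the encoder starts at $\uv$. The $\Pu$-probability of any initial word is continuous in $\uv$. Indeed, it is a finite sum, over quantizer patterns, of products of factors $G(t)$ or $1-G(t)$, where $G$ is the continuous distribution function of a threshold and $t$ is a polynomial in $\uv$.

Fix $k$, and let $h_k(\uv)$ be the entropy of the first $k$ bits under $\Pu$. Given the whole past, the output from time $n$ on has law $\mathbf P_{\uv_n}$. Since conditioning reduces entropy, the chain rule and \eqref{entropy} give
\[
\sum_{n=0}^{N-k}\E\,h_k(\uv_n)\le\sum_{n=0}^{N-k}H(b_n,\dots,b_{n+k-1}\mid x,W_n)\le kH(W_N\mid x)=o(N).
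\]
So $\int h_k\,d\nu=0$, and the continuous function $h_k$ vanishes on $\Sigma$. Similarly,
\[
\sum_{n=0}^{N-k}H(b_n,\dots,b_{n+k-1})\ge k\big(H(W_N)-k\big)=kN-o(N).
\]
By concavity of entropy, the first $k$ bits are uniformly distributed under $\int\Pu\,d\nu(\uv)$.

Let $Z\subset\Sigma$ be closed and connected. On $Z$, the probability of each word of length $k$ is continuous and takes values in $\{0,1\}$, so it is constant. All points of $Z$ thus produce the same word, and $\nu(Z)\le2^{-k}$. Since $k$ is arbitrary, $\nu(Z)=0$.

\emph{Some closed connected subset of $\Sigma$ is not $\nu$-null.} We have $\uv_n\equiv xA^n\gv\pmod{\Z^d}$. For $\xi\in\Z^d$, it follows that $\E\,e^{2\pi i\xi\cdot\uv_n}$ equals $1$ if $\xi\cdot A^n\gv=0$, and $0$ otherwise. Choose $T\ge d$ such that no quotient of distinct nonzero eigenvalues of $A^T$ is a root of unity. Let $V$ be the real span of the vectors $A^{Tj}\gv$, $j\ge1$. By the Skolem--Mahler--Lech theorem, the sequence $(\xi\cdot A^{Tj}\gv)_{j\ge1}$ has finitely many zeros unless $\xi\perp V$. So the law of $\uv_{Tj}$ modulo $\Z^d$ converges to the Haar measure of the subtorus $(V+\Z^d)/\Z^d$.

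Along a further subsequence, $\frac1N\sum_{n<N,\;T\mid n}\operatorname{law}(\uv_n)$ converges to a measure $\nu'\le\nu$, which projects to $1/T$ times this Haar measure. Its compact support $\Sigma'\subset\Sigma$ lies in $V+\Z^d$ and projects onto the subtorus. Hence countably many integer translates of $\Sigma'$ cover $V$. By Baire's theorem, $\Sigma'$ contains a closed ball $Z$ of some integer translate of $V$ (a point, if $V=\{0\}$).

Since $V$ is spanned by integer vectors, the distances between its distinct integer translates are bounded below. So $Z$ is a neighborhood of its center in $V+\Z^d$. The center lies in the support of $\nu'$, and thus $\nu(Z)\ge\nu'(Z)>0$. This is the desired contradiction.
\end{IEEEproof}

\noindent{\bf Remark.} The first half of this proof does not use linearity. It shows that the limiting states of a stable robust encoder of base $2$ must separate into a Cantor set of pieces, each of which determines the future output. In the Mersenne encoder, the register $y$ provides this structure. Our construction leaves the integer linear class in two ways: it has switches, and it has imprecise multipliers in the update of $\theta$. We do not know whether either feature alone would suffice.

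\end{document}
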